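\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\Fix{\mathrm{Fix}}
\def\mult{\mathrm{mult}}
\newcommand{\summary}[1]{\begin{center}\begin{minipage}{12cm}{\sl #1}\end{minipage}\end{center}\medskip}

\begin{document}

\title[Finite Betti maps and periodic fibers]{Parabolic automorphisms of hyperk\"ahler manifolds: Finite Betti maps and periodic fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

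\begin{abstract}
Let $f$ be a parabolic automorphism of a hyperk\"ahler manifold of dimension $2g$, acting by translations along a lagrangian fibration. Amerik and Cantat proved that its Betti map has maximal rank at a general point. We show that this map has discrete fibers and is open at every regular value of the fibration, and we compute its volume on every subvariety of the base. When the base is $\P^g$, the number of smooth fibers on which $f^n$ is the identity is $vn^{2g}+O(n^{2g-2})$, with an explicit constant $v$ and an optimal error term. Among bimeromorphic maps, the leading term $vn^{2g}$ characterizes those with an iterate that is an automorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Twists}

\subsubsection{}
Let $X$ be an irreducible hyperk\"ahler manifold of dimension $2g$, with symplectic form $\sigma$ and Beauville--Bogomolov form $q$. We normalize the Fujiki constant $c_X$ by
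$$\int_X x^{2g}=c_X\,\frac{(2g)!}{2^g\,g!}\,q(x,x)^g .$$
Let $p\colon X\to B$ be a lagrangian fibration. We fix a very ample line bundle $H$ on $B$, and set $h=p^*c_1(H)$ and $\delta=(H^g)$. For $B=\P^g$ we take $H=\cO(1)$, so $\delta=1$. We write $B^\circ$ for the set of smooth points of $B$ that are regular values of $p$, and $X^\circ=p^{-1}(B^\circ)$.

\subsubsection{}
We call {\bf twist} an automorphism $f$ of $X$ such that $p\circ f=p$, $f$ acts by translations on the smooth fibers, and $f^*$ has infinite order on $H^2(X;\Z)$. Twists are parabolic, and a parabolic automorphism that preserves $p$ has an iterate which is a twist (see \cite{AV} and \cite[Theorem B]{AC}). There is a rational number $\tau(f)>0$ such that
\begin{equation}\label{eq:tau}
\lim_{n\to\infty} n^{-2}(f^n)^*x=\tau(f)\,q(x,h)\,h
\end{equation}
for all $x\in H^2(X;\R)$ (see \S\ref{par:H2}). We set
\begin{equation}
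v(f)=\frac{\delta^2\,\tau(f)^g}{c_X\,g!}.
\end{equation}

\subsubsection{}
Above a ball $U\subset B^\circ$, Betti coordinates identify $p^{-1}(U)$ with $U\times\T$, where $\T=\R^{2g}/\Z^{2g}$, and $f$ becomes
$$(u,x)\mapsto (u,x+t_f(u)).$$
The real analytic map $t_f$ is the {\bf translation vector}, or Betti map, of $f$. Fix a K\"ahler form $\kappa$ with $q([\kappa],h)=1$, and let $\omega$ be the invariant $2$-form on $\T$ that represents the class of $\kappa$ on the fibers. The {\bf Betti form} $\beta_f=t_f^*\omega$ and the measure $\mu_f=|t_f^*(dx_1\wedge\dots\wedge dx_{2g})|$ are defined on all of $B^\circ$. For $n\geq1$ and $0\leq s\leq 2g$, set
\begin{align*}
F_n&=\{b\in B^\circ\;;\; f^n \text{ is the identity on } X_b\},\\
D_s&=\{b\in B^\circ\;;\; \text{the orbit closures of $f$ in $X_b$ have real dimension } s\}.
\end{align*}

\subsection{Main results}

\subsubsection{}
Theorem A of Amerik and Cantat \cite{AC} says that $(f^n)^*$ grows like $n^{2r}$ on $H^{r,r}(X)$ for $r\leq g$, that $t_f$ has rank $2g$ at a general point, and that the sets $D_s$ are dense. We sharpen each of these assertions, under the same hypotheses.

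\begin{thmA}
Let $f$ be a twist of an irreducible hyperk\"ahler manifold of dimension $2g$, projective or not.
\begin{enumerate}[\rm (1)]
\item For every irreducible subvariety $Z\subset B$ of dimension $d$ that meets $B^\circ$,
$$\int_{Z\cap B^\circ}\beta_f^d=\tau(f)^d\,(H^d\cdot Z).$$
In particular $\mu_f(B^\circ)=v(f)$. For $1\leq r\leq g$, the forms $n^{-2r}(f^n)^*\kappa^r$ converge on $X$, as currents, to the extension by zero of $p^*\beta_f^r$.
\item All fibers of $t_f$ are discrete, and $t_f$ is open at every point of $B^\circ$. Thus $t_f$ has generic rank $2d$ on every germ of irreducible complex analytic subset of dimension $d$ of $B^\circ$.
\item For $0\leq s\leq 2g$, the intersection of $D_s$ with any non-empty open subset of $B^\circ$ is non-empty and has Hausdorff dimension $s$.
\item Each $F_n$ is finite, $\#F_n=v(f)n^{2g}+O(n^{2g-1})$, and $n^{-2g}\sum_{b\in F_n}\delta_b$ converges to $\mu_f$ as a measure on $B$.
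\end{enumerate}
\end{thmA}

When the base is smooth, the term of order $n^{2g-1}$ vanishes.

\begin{thmB}
Let $f$ be a twist, and assume that $B$ is smooth, so that $B=\P^g$ by \cite{Hw}. Then
$$\#F_n=\frac{\tau(f)^g}{c_X\,g!}\,n^{2g}+O(n^{2g-2}).$$
For every $g$, there are examples where the error term is not $o(n^{2g-2})$.
\end{thmB}

The existence of an invariant fibration for every parabolic automorphism follows from the SYZ conjecture, whose proof is given in the recent preprints \cite{EM,OAI1}. The preprint \cite{OAI2} announces that $B$ is always $\P^g$; see \cite{Liu} for bases with quotient singularities. Granting these results, Theorems A and B apply to an iterate of every parabolic automorphism of every irreducible hyperk\"ahler manifold. Our proofs do not use them.

\subsubsection{}
A {\bf bimeromorphic twist} is defined like a twist, except that $f$ is only assumed to be bimeromorphic and to act by a translation on the general fiber. Since tori contain no rational curve, $f$ is then holomorphic on $X^\circ$, and all the objects above make sense. One might hope that Theorem A extends to such maps. It does not, and the number of periodic fibers detects the difference.

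\begin{thmC}
Let $f$ be a bimeromorphic twist. The number of isolated points of $F_n$ is $\mu_f(B^\circ)n^{2g}+O(n^{2g-1})$. One has
$$\mu_f(B^\circ)\leq v(f),$$
with equality if and only if some positive iterate of $f$ is an automorphism. There is an example with $g=3$ in which $F_1$ contains a hypersurface of $B^\circ$.
\end{thmC}

We do not compute the defect $v(f)-\mu_f(B^\circ)$.

\subsection{Earlier results}

\subsubsection{}
For projective $X$, the generic rank of $t_f$ can also be obtained from the work of Voisin, Andr\'e--Corvaja--Zannier, Gao and Bakker \cite{Voi,ACZ,Gao,Bak}; see \cite[\S1.3]{AC}. For $g\geq2$, the generic rank gives no control on exceptional fibers of $t_f$, and does not imply that $F_n$ is finite. Openness is listed in \cite[Lemma 3.1]{AC} as equivalent to maximal generic rank, but this implication is not formal when $g\geq 2$: think of the section $(z,w)\mapsto(z,zw)$ of a constant family of abelian surfaces. We prove openness directly.

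\subsubsection{}
For $g=1$, Theorems A and B are essentially known. Corvaja, Demeio, Masser and Zannier \cite{CDMZ} count torsion values on elliptic surfaces in terms of the Betti form and the canonical height; our use of o-minimality in Section \ref{sec:count} follows theirs. Ulmer and Urz\'ua \cite{UU} bound the critical points of $t_f$. Filip and Tosatti \cite{FT} study the potentials of $\beta_f$ on elliptic K3 surfaces, and Cantat and Dujardin \cite{CD} describe the dynamics of twists on surfaces. In higher dimension, counting and equidistribution on relatively compact subsets of the base appear in \cite{KT,ND}.

\subsection{Strategy of proof}
The idea of comparing the variation of $t_f$ with the action on cohomology comes from \cite{AC}, where it is carried out with estimates of Gauthier and Vigny \cite{GV}. We use an identity instead: averaging $f^*\kappa+(f^{-1})^*\kappa-2\kappa$ along the fibers shows that $\beta_f$ has a bounded potential. This gives Assertion (1), and with it a short proof of the maximal variation. Assertion (2) then follows from a theorem of Gao and Zhang \cite{GZ}. So, unlike \cite{AC}, this step relies on functional transcendence.

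For Theorem B, we view a power of $f$ as a section of a family of Lie groups over the whole of $B$, of the kind studied in \cite{Kim,dCKS}. We decompose its homology class under multiplication by integers, as in Beauville's decomposition for abelian varieties.

The manifold $X$ is assumed to be projective in Sections \ref{sec:fibers} to \ref{sec:bir}. Section \ref{sec:kahler} removes this assumption, by the method of \cite[\S7]{AC}.

\section{The Betti form}\label{sec:form}

\summary{We show that $\beta_f$ has a bounded potential and prove Assertion (1) of Theorem A. Here $X$ need not be projective.}

\subsection{The action on $H^2$}\label{par:H2}
Let $f$ be a bimeromorphic twist. It acts on $H^2(X;\Z)$ by a Hodge isometry that fixes the isotropic class $h$. The form $q$ is negative definite on $(h^\perp\cap H^{1,1}(X;\R))/\R h$. So the eigenvalues of $f^*$ have modulus $1$, hence are roots of unity.

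If $f^*$ is unipotent, it is an Eichler transvection. That is, $f^*=\exp N$ with $Nx=q(x,h)a-q(x,a)h$, for some rational $(1,1)$-class $a\in h^\perp$ with $q(a,a)<0$. Setting $\tau=-q(a,a)/2$, we obtain
\begin{equation}\label{eq:eichler}
(f^n)^*x=x+nNx+\tau n^2q(x,h)h\qquad(n\in\Z).
\end{equation}
This gives \eqref{eq:tau} for all $f$. Replacing $f$ by $f^k$ multiplies $\tau(f)$ and $\beta_f$ by $k^2$, and multiplies $v(f)$ and $\mu_f$ by $k^{2g}$.

\subsection{Logarithms}\label{par:log}
Let $\alpha$ be a holomorphic $1$-form on a smooth open subset $U$ of $B$. The vector field $w_\alpha$ defined by $\iota_{w_\alpha}\sigma=p^*\alpha$ is tangent to the fibers, hence complete, and these fields commute with each other. Let $\exp(\alpha)$ be the time one map of $w_\alpha$. Its restriction to $X_b$ depends only on $\alpha(b)$. We say that $\alpha$ is a {\bf logarithm} of $f^j$ if $\exp(\alpha)=f^j$ on $p^{-1}(U)$.

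If $U\subset B^\circ$ is a ball, the logarithms of the identity form a lattice, with a basis $\gamma_1,\dots,\gamma_{2g}$, and $f$ has a logarithm
$$\alpha=\sum_i t_i\gamma_i,$$
where $(t_1,\dots,t_{2g})$ lifts $t_f$ to $\R^{2g}$. The fiber of this lift above $x$ is the zero set of the holomorphic form $\alpha-\sum x_i\gamma_i$. At a zero $b$, the derivative of this form is $\sum (Dt_i)_b\,\gamma_i(b)$. Hence the fibers of $t_f$ are complex analytic, and the rank of $Dt_f$ is everywhere even.

\subsection{Averaging}
The torus $\T$ acts on $p^{-1}(U)$ by the {\it holomorphic} maps $\exp(\sum x_i\gamma_i)$. Averaging over $\T$ defines an operator $M$ on the differential forms of $X^\circ$, which does not depend on the basis $(\gamma_i)$. It commutes with $d$, $d^c$ and $f^*$, preserves positivity, and fixes the forms that come from $B^\circ$.

In Betti coordinates,
$$M\kappa=\sum_{i<j}a_{ij}\,dx_i\wedge dx_j+\sum_i\theta_i\wedge dx_i+\theta,$$
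where the $a_{ij}$, $\theta_i$ and $\theta$ are functions and forms on $U$. Since $M\kappa$ is closed, the $a_{ij}$ are constant, and the first sum is $\omega$. Substituting $x+nt_f(u)$ for $x$ gives
\begin{equation}\label{eq:quadratic}
(f^n)^*M\kappa=M\kappa+n\lambda+n^2p^*\beta_f\qquad(n\in\Z),
\end{equation}
for some form $\lambda$. Dividing by $n^2$ shows that $\beta_f$ is a semi-positive $(1,1)$-form. The Fujiki relation gives $\int_X\kappa^g\,h^g=c_X\,g!$, so the fibers have volume $c_X\,g!/\delta$, and
\begin{equation}\label{eq:mu}
\beta_f^g=\frac{c_X\,g!}{\delta}\,\mu_f .
\end{equation}

\subsection{A bounded potential}
Let $\omega_B$ be the restriction to $B$ of the Fubini--Study form, for the embedding given by $H$. Then $p^*\omega_B$ is a smooth form on $X$, of class $h$.

\begin{pro}\label{pro:bounded}
If $f$ is a twist, there is a bounded smooth function $\varphi$ on $B^\circ$ such that $\beta_f=\tau(f)\,\omega_B+dd^c\varphi$.
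\end{pro}

\begin{proof}
We may assume that $f^*$ is unipotent. By \eqref{eq:eichler} and the $dd^c$-lemma, there is a smooth function $\rho$ on the compact manifold $X$ such that
$$\tfrac12\big(f^*\kappa+(f^{-1})^*\kappa\big)-\kappa=\tau(f)\,p^*\omega_B+dd^c\rho.$$
Apply $M$. By \eqref{eq:quadratic}, the left hand side becomes $p^*\beta_f$. Moreover $M\rho=\varphi\circ p$ for a function $\varphi$ with $|\varphi|\leq\max_X|\rho|$.
\end{proof}

\begin{lem}\label{lem:BT}
Let $(Y,\kappa_Y)$ be a compact K\"ahler manifold of dimension $m$, and $\theta$ a smooth closed semi-positive $(1,1)$-form on $Y$. Let $\psi$ be a smooth function on a dense Zariski open set $Y^\circ$, bounded from above, with $\theta+dd^c\psi\geq0$. Then, for $r\leq m$,
$$\int_{Y^\circ}(\theta+dd^c\psi)^r\wedge\kappa_Y^{m-r}\leq\int_Y\theta^r\wedge\kappa_Y^{m-r},$$
with equality if $\psi$ is bounded.
\end{lem}

\begin{proof}
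The function $\psi$ extends to a $\theta$-plurisubharmonic function on $Y$. If it is bounded, the Bedford--Taylor product $(\theta+dd^c\psi)^r$ is a closed positive current in the class $[\theta]^r$, with no mass on proper analytic subsets \cite{BT}. This gives the equality. In general, apply it to $\max(\psi,-j)$ and let $j\to\infty$.
\end{proof}

\subsection{Proof of Assertion (1)}
The formula for $\int\beta_f^d$ follows from Proposition \ref{pro:bounded} and Lemma \ref{lem:BT}, applied on a resolution of $Z$. For $Z=B$, Equation \eqref{eq:mu} gives $\mu_f(B^\circ)=v(f)>0$. As $t_f$ is real analytic and $B^\circ$ is connected, $t_f$ has rank $2g$ almost everywhere.

For $|I|=2r$, let $a_I(u,x)$ be the coefficient of $dx_I$ in $\kappa^r$. Locally uniformly on $X^\circ$,
$$n^{-2r}(f^n)^*\kappa^r=\sum_{|I|=2r}a_I(u,x+nt_f(u))\,dt_I+O(1/n).$$
Expand $a_I$ as a Fourier series in $x$. For $\ell\in\Z^{2g}\setminus\{0\}$, the function $\langle\ell,t_f\rangle$ is a submersion almost everywhere, so $e^{2\pi i n\langle\ell,t_f\rangle}$ tends weakly to $0$ by the Riemann--Lebesgue lemma. The constant Fourier coefficients are the coefficients of $\omega^r$, which is the invariant form cohomologous to $\kappa^r$ on the fibers. Hence $n^{-2r}(f^n)^*\kappa^r\to p^*\beta_f^r$ on $X^\circ$.

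By \eqref{eq:tau}, the masses of these positive forms tend to $\tau(f)^r\int_Xh^r\kappa^{2g-r}$. By Lemma \ref{lem:BT} applied on $X$, this is the mass of $p^*\beta_f^r$ on $X^\circ$. So no limit current has mass on $X\setminus X^\circ$, and the convergence holds on $X$. \qed

\section{The fibers of the translation vector}\label{sec:fibers}

\summary{We prove Assertions (2) and (3) of Theorem A for projective manifolds.}

\subsection{The Betti stratum}
The translation groups of the smooth fibers form an abelian scheme $\mathcal A\to B^\circ$. A birational twist $f$ is an algebraic section of $\mathcal A$, whose Betti map is $t_f$. We use the following consequence of the mixed Ax--Schanuel theorem. It is the Zariski closedness of the stratum $S^{\rm Betti}(1)$ in \cite{GZ}, for the family of $0$-cycles given by the section minus the origin; it builds on Gao's study of degeneracy loci \cite{Gao}.

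\begin{thm}[Gao--Zhang]\label{thm:GZ}
Consider a section of an abelian scheme over a smooth, irreducible, quasi-projective complex variety $S$. The set $\Sigma$ of points of $S$ that are not isolated in their fiber of the Betti map is Zariski closed.
\end{thm}

\subsection{Proof of Assertion (2)}
Suppose that $\Sigma\subset B^\circ$ is not empty, and let $Z$ be an irreducible component of $\Sigma$, of dimension $d$. Let $b\in Z$ be a smooth point of $\Sigma$. The fiber of $t_f$ through $b$ contains a germ of complex curve. This germ lies in $\Sigma$, hence in $Z$. Therefore $d\geq1$ and $(Dt_f)_b$ is not injective on $T_bZ$. So $\beta_f^d$ vanishes identically on $Z$, which contradicts Assertion (1). Thus all fibers of $t_f$ are discrete.

In the notation of \S\ref{par:log}, each $b\in U$ is now an isolated zero of $\alpha-\sum x_i\gamma_i$, where $x=t_f(b)$. This form is a holomorphic map from an open subset of $\C^g$ to $\C^g$, so its local degree at $b$ is positive. For $x'$ close to $x$, the form $\alpha-\sum x'_i\gamma_i$ therefore has a zero close to $b$. Hence $t_f$ is open. The statement on analytic germs follows from the constant rank theorem. \qed

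\subsection{Proof of Assertion (3)}
Let $U\subset B^\circ$ be a ball. A point $b\in U$ is in $D_s$ when the closure of $\Z\, t_f(b)$ in $\T$ has dimension $s$. The torus $\T$ has countably many closed subgroups. Since $t_f$ has discrete fibers, the preimage of a closed subgroup of dimension $s$ is a real analytic set of dimension at most $s$. Hence $\dim(D_s\cap U)\leq s$.

Conversely, the open set $t_f(U)$ contains a torsion point $y$. Let $G$ be a subtorus of dimension $s$. Almost every point of $y+G$ generates a subgroup whose closure has dimension $s$. So $t_f(D_s\cap U)$ has positive $s$-dimensional Hausdorff measure. We conclude because $t_f$ is locally Lipschitz. \qed

\section{Counting periodic fibers}\label{sec:count}

\summary{We prove Assertion (4) of Theorem A for projective manifolds. In this section $f$ may be a birational twist.}

\subsection{Definable Betti coordinates}
``Definable'' refers to the o-minimal structure $\R_{\rm an,exp}$. We use the basic properties of such structures \cite{vdD}. In particular, the number of connected components is bounded in a definable family of sets.

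\begin{lem}\label{lem:cells}
There is a finite partition of $B^\circ$ into definable $C^1$ cells with the following property. On each cell $C$ there are continuous definable sections $\gamma_1,\dots,\gamma_{2g}$ of $T^*B^\circ$, forming a basis of the period lattice, and a definable $C^1$ map $t_C\colon C\to[0,1)^{2g}$, such that $f$ acts on $X_b$ as $\exp(\sum_i t_{C,i}(b)\gamma_i(b))$.
\end{lem}

\begin{proof}
Peterzil and Starchenko \cite{PS} proved that the uniformization of the universal polarized abelian variety, with a suitable level structure, is definable on the set of pairs $(\Omega,z)$ with $\Omega$ in a Siegel fundamental set and $z$ in the period parallelogram of $\Omega$. After a finite \'etale base change, $\mathcal A$ is pulled back from this universal family. By definable choice, we obtain a definable family of bijections $[0,1)^{2g}\to\mathcal A_b$, for $b\in B^\circ$, that come from Lie group isomorphisms $\T\to\mathcal A_b$.

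Their partial derivatives at the origin give the $\gamma_i(b)$, through the algebraic isomorphism $\mathrm{Lie}(\mathcal A)\simeq T^*B^\circ$ induced by $\sigma$. The preimage of the translation $f_{|X_b}$ gives $t_C(b)$. Cell decomposition concludes the proof.
\end{proof}

By continuity, $t_C$ is locally the restriction to $C$ of a determination of $t_f$.

\subsection{Lattice points}

\begin{pro}\label{pro:count}
Let $E$ be a definable subset of $B^\circ\setminus\Sigma$. Then
$$\#(F_n\cap E)=\mu_f(E)\,n^{2g}+O(n^{2g-1}),$$
and only $O(n^{2g-2})$ points of $F_n\cap E$ are critical points of $t_f$.
\end{pro}

\begin{proof}
The sets $t_C^{-1}(x)\cap E$ are discrete and form a definable family, so their cardinality is bounded. Hence
$$\nu(x)=\sum_C\#\big(t_C^{-1}(x)\cap E\big)$$
is a bounded definable function on $[0,1)^{2g}$. The area formula gives $\int\nu=\mu_f(E)$, while $\#(F_n\cap E)$ is the sum of $\nu$ over the points of $\frac1n\Z^{2g}$. On each line parallel to a coordinate axis, $\nu$ is a step function with a bounded number of steps. Replacing Riemann sums by integrals one variable at a time, we make an error $O(1/n)$ at each of the $2g$ steps. This proves the first estimate.

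The rank of $Dt_f$ is even. So the critical points of $t_f$ in $C$ belong to the definable set $C'\subset C$ where $Dt_C$ has rank at most $2g-2$, and $\dim t_C(C')\leq 2g-2$. A cell of dimension $e$ projects injectively to some coordinate subspace of dimension $e$. Therefore $t_C(C')$ contains $O(n^{2g-2})$ points of $\frac1n\Z^{2g}$. Since $\nu$ is bounded, the second estimate follows.
\end{proof}

If $f$ is an automorphism, $\Sigma$ is empty. Taking $E=B^\circ$ gives the estimate for $\#F_n$ in Assertion (4). Taking for $E$ the pieces of finer and finer semi-algebraic partitions of $B^\circ$ gives the equidistribution.

\section{The optimal error term}\label{sec:error}

\summary{We prove Theorem B for projective manifolds. A count with multiplicities, which includes singular fibers, is computed topologically and then compared with $\#F_n$.}

Here $f$ is a twist, $B=\P^g$, $\Delta=B\setminus B^\circ$, and $A$ is a very ample line bundle on $X$. By theorems of Matsushita \cite{Mat1,Mat2}, $p$ is equidimensional, hence flat, and $R^ip_*\cO_X\simeq\Omega^i_B$ for all $i$.

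\subsection{Fixed points}

\begin{lem}\label{lem:fix}
For $n\geq1$, the set $\Fix(f^n)$ is contained in finitely many fibers of $p$. The number of points $b\in\Delta$ with $X_b\subset\Fix(f^n)$ is $O(n^{2g-2})$.
\end{lem}

\begin{proof}
If $C$ is a curve in $\Fix(f^n)$, then $(f^{nm})^*A\cdot C=A\cdot C$ for all $m$, and \eqref{eq:tau} gives $h\cdot C=0$. This proves the first assertion. In particular, $\dim\Fix(f^n)\leq g$.

Fix a divisor $W\subset X$ that contains $p^{-1}(\Delta)$. Let $S$ be the intersection of $W$ with $g$ members of $|A|$, chosen general with respect to $\Fix(f^n)$. Then $S$ has dimension $g-1$, it meets $X_b$ for every $b\in\Delta$, and $S\cap\Fix(f^n)$ is finite. If $(s_i)$ is a basis of $H^0(X,A)$, then $\Fix(f^n)$ is the common zero set of the sections
$$s_i\otimes(f^n)^*s_j-s_j\otimes(f^n)^*s_i.$$
So $g-1$ general linear combinations of them cut out a finite subset of $S$ that contains $S\cap\Fix(f^n)$. Its cardinality is at most
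$$(A+(f^n)^*A)^{g-1}\cdot A^g\cdot W=O(n^{2g-2}).\qedhere$$
\end{proof}

\subsection{Logarithms near singular fibers}
For $j\in\Z$, let $\Lambda_j\subset T^*B$ be the set of values of the local logarithms of $f^j$. For $j=0$, the next lemma is the familiar construction of the group of translations of $p$ (compare \cite{Kim,dCKS}).

\begin{lem}\label{lem:log}
The set $\Lambda_j$ is a closed submanifold of $T^*B$. The projection $\Lambda_j\to B$ is a local biholomorphism, whose local sections are the logarithms of $f^j$. It is onto for some $j=k\geq1$.
\end{lem}

\begin{proof}
Contracting $w_\alpha$ with the Atiyah class of $A$ defines a morphism $c\colon\Omega^1_B\to R^1p_*\cO_X$. At $b\in B^\circ$ it is, up to a universal constant, the differential of the isogeny $\phi_b\colon\mathcal A_b\to\mathrm{Pic}^0(X_b)$ given by $A$. So $c$ is generically invertible. Its source and target are isomorphic vector bundles, so its determinant is constant, and $c$ is an isomorphism.

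The sheaves $R^ip_*\cO_X$ are locally free, hence commute with base change. Thus $c$ induces an isomorphism $T_b^*B\to H^1(X_b,\cO_{X_b})$ for every scheme-theoretic fiber $X_b$. The image of $\xi\in T^*_bB$ depends only on the derivation of $\cO_{X_b}$ induced by $w_\xi$. Consequently the homomorphism $\exp\colon T_b^*B\to\mathrm{Aut}(X_b)$ is an immersion.

The groups $\mathrm{Aut}(X_b)$ form a separated complex space over $B$, open in the relative Douady space of $X\times_BX$. The equation $\exp(\xi)=f^j$ therefore defines a closed analytic subspace $K_j$ of $T^*B$. Its fibers over $B$ are discrete and reduced, so $K_j\to B$ is locally a closed embedding. It is a local isomorphism exactly at the points where $K_j$ has dimension $g$. These points form an open and closed subset of $K_j$, which is $\Lambda_j$. This proves the first two assertions.

For the last one, we may assume that $f^*$ is unipotent. Set $L=f^*A\otimes A^{-1}$. If $C$ is a curve in a fiber, \eqref{eq:eichler} gives
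$$0<(f^n)^*A\cdot C=A\cdot C+n\,L\cdot C\qquad\text{for all } n\in\Z,$$
so $L\cdot C=0$. Fix $b\in B$. Since $L$ is numerically trivial on $X_b$, some power $L^r$ is algebraically trivial on $X_b$ \cite[Theorem 9.6.3]{Kl}. Then $c_1(L^r)$ vanishes on $p^{-1}(U)$ for a small ball $U$ around $b$. On this open set, $L^r$ is the exponential of a class in $H^1(p^{-1}(U),\cO)=H^0(U,R^1p_*\cO_X)$.

Since $c$ is onto, there is a holomorphic $1$-form $\alpha$ on $U$ such that, for $u\in U\cap B^\circ$, the translations $\exp(\alpha)$ and $f^r$ of $X_u$ have the same image under $\phi_u$. If $e$ is the degree of these isogenies, $e\alpha$ is a logarithm of $f^{er}$. We conclude by compactness of $B$.
\end{proof}

The quotient $P=T^*B/\Lambda_0$ is thus a Hausdorff complex manifold of dimension $2g$. The projection $\pi\colon P\to B$ is a family of connected commutative Lie groups $P_b=T_b^*B/\Lambda_{0,b}$. Each $S_j=\Lambda_j/\Lambda_0$ is a closed submanifold of $P$, and is the image of a section over an open set containing $B^\circ$. If $[m]$ denotes the multiplication by $m$ in $P$, then $S_{km}=[m](S_k)$ is a section over all of $B$, hence is compact.

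Let $n\geq1$ and $b\in B$. Suppose that $f^n$ has a logarithm $\alpha$ near $b$ with $\alpha(b)=0$. The germ $\alpha$ is unique by Lemma \ref{lem:log}. We have $X_b\subset\Fix(f^n)$, so $b$ is an isolated zero of $\alpha$ by Lemma \ref{lem:fix}. Let $e_n(b)$ be its multiplicity. If there is no such logarithm, set $e_n(b)=0$. The sum
$$I(n)=\sum_{b\in B}e_n(b)$$
is finite. Subtracting a logarithm of $f^{-j}$ from one of $f^{km}$, we see that it is an intersection number in $P$:
\begin{equation}\label{eq:I}
I(km+j)=S_{km}\cdot S_{-j}.
\end{equation}

\subsection{The count with multiplicities}

\begin{pro}\label{pro:poly}
For large $n$, the function $I(n)$ is polynomial on each residue class modulo $k$. There is a constant $v$ such that $I(n)=vn^{2g}+O(n^{2g-2})$.
\end{pro}

\begin{proof}
(a). {\it Weights.} For $Y\in\{B,B^\circ,\Delta\}$, set $\cH(Y)=H^{2g}_c(\pi^{-1}(Y);\Q)$. For $m\geq1$, the map $[m]$ is a local homeomorphism over $B$. Summation over its fibers defines commuting endomorphisms $[m]_*$ of $R\pi_!\Q$, hence of $\cH(Y)$. Under Poincar\'e duality, $\cH(B)=H_{2g}(P;\Q)$ and $[m]_*$ is the usual push-forward; the same holds over $B^\circ$.

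The stalk of $R^{2g-i}\pi_!\Q$ at $b$ is
$$H_c^{2g-i}(P_b;\Q)=H_i(P_b;\Q)=\textstyle\bigwedge^i\Lambda_{0,b}\otimes\Q,$$
on which $[m]_*$ acts by $m^i$. The Leray spectral sequence gives a filtration of $\cH(Y)$ whose graded pieces are subquotients of the groups $H_c^i(Y,R^{2g-i}\pi_!\Q)$, for $0\leq i\leq2g$. The eigenspaces of $[2]_*$ split this filtration, so that
$$\cH(Y)=\bigoplus_{i=0}^{2g}\cH_i(Y),\qquad [m]_*=m^i\ \text{ on }\ \cH_i(Y).$$
Since $\Delta$ has real dimension at most $2g-2$, we have $\cH_i(\Delta)=0$ for $i\geq2g-1$. By the exact sequence $\cH(B^\circ)\to\cH(B)\to\cH(\Delta)$, the map $\cH_i(B^\circ)\to\cH_i(B)$ is onto for these two values of $i$.

(b). {\it The two leading coefficients.} Write $[S_k]=\sum s_i$ with $s_i\in\cH_i(B)$. By \eqref{eq:I}, for $m,j\geq1$,
$$I(km+j)=\sum_{i=0}^{2g}m^i\,(s_i\cdot S_{-j}).$$
This proves the first assertion.

For $i\geq2g-1$, lift $s_i$ to $s_i^\circ\in\cH_i(B^\circ)$. Over $B^\circ$, the map $[j]$ is a covering of degree $j^{2g}$ that sends $S_{-1}$ isomorphically onto $S_{-j}$. Its transfer satisfies $[j]_*[j]^!=j^{2g}$, so $[j]^!s_i^\circ=j^{2g-i}s_i^\circ$. The projection formula gives
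$$s_i\cdot S_{-j}=j^{2g-i}\,(s_i^\circ\cdot S_{-1}).$$
So there are numbers $a$ and $a'$, independent of $j$, such that for each fixed $j\geq1$,
$$I(km+j)=a\,m^{2g}+a'j\,m^{2g-1}+O(m^{2g-2}).$$
The left hand side is unchanged when $(m,j)$ is replaced by $(m-1,j+k)$. This forces $a'k=2ga$. Hence $I(km+j)=a\,(m+j/k)^{2g}+O(m^{2g-2})$.
\end{proof}

\subsection{Removing the multiplicities}

\begin{lem}\label{lem:mult}
The numbers $e_n(b)$ are bounded independently of $n\geq1$ and $b\in B$.
\end{lem}

\begin{proof}
We may assume that $b$ lies in a fixed standard chart $\C^g$ of $\P^g$. Let $\alpha$ be the logarithm of $f^n$ that vanishes at $b$, and let $U$ be a small ball centered at $b$. For a general small constant form $\xi\in\C^g$, the equation $\alpha=\xi$ has exactly $e_n(b)$ solutions in $U$, all of them in $B^\circ$.

Let $C$ be a cell from Lemma \ref{lem:cells}. The number of connected components of $C\cap U$ is bounded independently of the ball $U$. On each component, $\alpha=\sum_i(nt_{C,i}+z_i)\gamma_i$ for some constant $z\in\Z^{2g}$. The solutions in this component are isolated points of the set
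$$\Big\{u\in C\cap\C^g\;;\;\sum_i(nt_{C,i}(u)+z_i)\gamma_i(u)=\xi\Big\}.$$
These sets belong to a single definable family, with parameters $(n,z,\xi)\in\R\times\R^{2g}\times\C^g$. So their number of isolated points is bounded.
\end{proof}

We can now prove the estimate of Theorem B. A point $b\in B^\circ$ is in $F_n$ if and only if $e_n(b)\geq1$. By \S\ref{par:log}, $e_n(b)\geq2$ only if $b$ is a critical point of $t_f$. Therefore
$$I(n)-\#F_n=\sum_{b\in\Delta}e_n(b)+\sum_{b\in F_n}(e_n(b)-1).$$
The first sum has $O(n^{2g-2})$ non-zero terms by Lemma \ref{lem:fix}, and so does the second by Proposition \ref{pro:count}. The terms are bounded by Lemma \ref{lem:mult}. Proposition \ref{pro:poly} now gives $\#F_n=vn^{2g}+O(n^{2g-2})$, and $v=v(f)$ by Assertion (4) of Theorem A.

The following example shows that the error term is optimal.

\begin{eg}
Let $Y\to\P^1$ be an elliptic K3 surface with a section $O$. Let $f_Y$ be the translation by a section of infinite order, replaced by an iterate so that $f_Y^*$ is unipotent, and set $\tau=\tau(f_Y)$. The number $m_n$ of smooth fibers fixed pointwise by $f_Y^n$ is $\tau n^2+O(1)$. By \eqref{eq:eichler},
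$$m_n\leq O\cdot f_Y^n(O)=\tau n^2-2.$$
The map $f_Y$ induces a twist $f$ of the Hilbert scheme $Y^{[g]}\to\mathrm{Sym}^g\P^1=\P^g$. The smooth fibers are the products of $g$ distinct smooth fibers of $Y$, since all other fibers contain rational curves. So $\#F_n=\binom{m_n}{g}$ and $v(f)=\tau^g/g!$. For large $n$ and some $c>0$,
$$v(f)n^{2g}-\#F_n\geq\frac{(\tau n^2)^g-(\tau n^2-2)^g}{g!}\geq c\,n^{2g-2}.$$
\end{eg}

\section{Birational twists}\label{sec:bir}

\summary{We prove Theorem C for projective manifolds. The base $B$ may be singular.}

Let $f$ be a birational twist. The isolated points of $F_n$ are the points of $F_n\setminus\Sigma$, and $\mu_f(\Sigma)=0$. So the first assertion of Theorem C follows from Theorem \ref{thm:GZ} and Proposition \ref{pro:count}. If an iterate of $f$ is an automorphism, then $\mu_f(B^\circ)=v(f)$ by Theorem A. After replacing $f$ by an iterate, it remains to prove that $\mu_f(B^\circ)<v(f)$ when $f^*$ is unipotent and $f$ is not an automorphism. We make these two assumptions until Example \ref{eg:quartic}.

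\subsection{A fiber in the base locus}
Let $A$ be very ample, and let $(s_i)$ be a basis of $H^0(X,A)$. Since $f$ is an isomorphism in codimension one, each $(f^n)^*s_i$ is a section of the line bundle $A_n=(f^n)^*A$. Let $Z_n\subset X$ be the common zero set of the sections $(f^n)^*s_i\otimes(f^{-n})^*s_j$.

\begin{lem}\label{lem:base}
There are $b\in B$ and $n\geq1$ such that $X_b\subset Z_n$.
\end{lem}

\begin{proof}
For each irreducible curve $C\subset X$ there is a constant $K>0$ such that
\begin{equation}\label{eq:mult}
\mult_xD\leq D\cdot C+K\,\mult_CD
\end{equation}
for all effective divisors $D$ and all $x\in C$. Indeed, set $m=\mult_CD$. The $m$-jet of an equation of $D$ gives a non-zero section of $\mathrm{Sym}^m\Omega^1_X\otimes\cO(D)$ on the normalization of $C$. It vanishes to order at least $\mult_xD-m$ above $x$. Embedding the pull-back of $\Omega_X^1$ in a sum of copies of a line bundle $G$, we obtain $\mult_xD-m\leq D\cdot C+m\deg G$.

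Set $L=A_1\otimes A^{-1}$. Suppose that $L\cdot C=0$ for all curves $C$ contained in fibers. Then $A_1$ is $p$-ample, so $f^*(A+mh)=A_1+mh$ is ample for large $m$. A birational map that is an isomorphism in codimension one and pulls an ample class back to an ample class is an isomorphism, which is excluded. So some fiber $X_b$ contains an irreducible curve $C_0$ with $L\cdot C_0\neq0$.

By \eqref{eq:eichler}, $A_n\cdot C=A\cdot C+n\,L\cdot C$ for every curve $C\subset X_b$ and every $n\in\Z$. Exchanging $f$ and $f^{-1}$ if necessary, we have $A_n\cdot C_0\to-\infty$ as $n\to+\infty$. Let $D_n$ be the divisor of any one of the sections $(f^n)^*s_i\otimes(f^{-n})^*s_j$. Applying \eqref{eq:mult} to the divisor of the first factor, we obtain $\mult_{C_0}D_n\to\infty$.

On the other hand, $D_n\cdot C=2A\cdot C$ does not depend on $n$ for $C\subset X_b$. So, by \eqref{eq:mult}, the property $\mult_CD_n\to\infty$ passes from an irreducible curve of $X_b$ to any other one that meets it. As $X_b$ is connected and projective, each of its points is joined to $C_0$ by a chain of curves, hence lies in $Z_n$ for all large $n$. The increasing sequence of Zariski closed sets $\bigcap_{n\geq m}Z_n$ thus covers $X_b$. By Baire's theorem, one of them contains $X_b$.
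\end{proof}

\subsection{Loss of mass}
Take $b$ and $n$ as in Lemma \ref{lem:base}, and write $\tau=\tau(f)$. By \eqref{eq:mu}, it suffices to show that $\int_{B^\circ}\beta_f^g<\tau^g\delta$ for one choice of $\kappa$. We take for $\kappa$ the Fubini--Study form of $(s_i)$, divided by $q(A,h)$. By \eqref{eq:eichler}, on $X^\circ$,
\begin{equation}\label{eq:bir}
\tfrac12\big((f^n)^*\kappa+(f^{-n})^*\kappa\big)-\kappa=\tau n^2p^*\omega_B+dd^c\rho,
\end{equation}
where $\rho$ is a positive multiple of $\log\sum_{i,j}\|(f^n)^*s_i\otimes(f^{-n})^*s_j\|^2$, for a suitable smooth hermitian metric on $A_n\otimes A_{-n}$.

Let $\psi\leq0$ be the standard function with a logarithmic pole at $b$ such that $\omega_B+dd^c\psi$ is the pull-back of the Fubini--Study form by the linear projection from $b$. Since $X_b\subset Z_n$, the Nullstellensatz gives $\rho\leq\varepsilon n^2\,\psi\circ p+O(1)$ for some $\varepsilon\in(0,\tau)$. Averaging \eqref{eq:bir} and using \eqref{eq:quadratic}, we obtain
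$$\beta_f=\tau\omega_B+dd^c\varphi,\qquad\varphi\leq\varepsilon\psi+O(1).$$
The form $\theta=\tau\omega_B+\varepsilon\,dd^c\psi$ extends to a smooth semi-positive form on a resolution of the blow-up of $B$ at $b$. Its class is $\tau H-\varepsilon E$, where $E$ is the pull-back of the exceptional divisor. Lemma \ref{lem:BT}, applied to $\theta$ and $\varphi-\varepsilon\psi$, gives
$$\int_{B^\circ}\beta_f^g\leq(\tau H-\varepsilon E)^g=\tau^g\delta-\varepsilon^g\,\mult_bB<\tau^g\delta .$$
The next example completes the proof of Theorem C.

\begin{eg}\label{eg:quartic}
Let $Y\subset\P^3$ be a smooth quartic containing two lines $\ell_1\neq\ell_2$ that meet at a point $y$. Let $X$ be the moduli space of sheaves on $Y$ that are supported on plane sections, have Euler characteristic $1$, and are stable for a generic polarization. It is a hyperk\"ahler sixfold, with a lagrangian fibration over the dual $\P^3$ whose general fibers are torsors under the Jacobians of the plane sections. Tensoring by $\cO_Y(\ell_1-\ell_2)$ defines a birational map $f$, which acts by translations on these fibers.

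The map $f$ has infinite order. Otherwise, a non-zero multiple of $\ell_1-\ell_2$ would be trivial on the generic member of a Lefschetz pencil. All members of such a pencil are irreducible, so this multiple would be proportional to the fiber class on the total space, whereas $(\ell_1-\ell_2)^2=-6$. The action of $\mathrm{Bir}(X)$ on $H^2(X;\Z)$ has finite kernel \cite{Huy}, so $f$ is a birational twist.

Both lines cut out the divisor $y$ on any smooth plane section through $y$. Hence $F_1$ contains a dense open subset of a plane of $\P^3$.
\end{eg}

\section{Non-projective manifolds}\label{sec:kahler}

\summary{A degenerate twistor deformation reduces the remaining assertions to the projective case.}

Let $f$ be a twist, possibly only bimeromorphic. We have $f^*\sigma=c\,\sigma$ for some constant $c$. Since $f$ preserves the forms $p^*\alpha$ and the vector fields $w_\alpha$, we get $c=1$.

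We use the construction of Verbitsky and Soldatenkov--Verbitsky, as stated in \cite[\S7.2]{AC}. For $z\in\C$, the form $\sigma+z\,p^*\omega_B$ determines a complex structure $J_z$ on $X$, for which it is holomorphic symplectic. The map $p$ remains a holomorphic lagrangian fibration, and the complex structure of its smooth fibers does not change. For small $z$, the manifold $(X,J_z)$ is K\"ahler, hence irreducible hyperk\"ahler.

Choose $x\in H^2(X;\Q)$ close to $[\kappa]$, and set $z=-q(x,\sigma)/q(x,h)$. Then $z$ is small, $x$ has type $(1,1)$ for $J_z$, and $q(x,x)>0$. By Huybrechts' criterion \cite{Huy}, $(X,J_z)$ is projective.

The map $f$ preserves $\sigma+z\,p^*\omega_B$, so it is $J_z$-holomorphic wherever it is defined. If $f$ is only bimeromorphic, its graph over $B^\circ$ is $J_z$-analytic and has finite volume. By Bishop's theorem \cite{Bis}, the closure of this graph is $J_z$-analytic, so $f$ is bimeromorphic for $J_z$. This closure is the same oriented cycle for both complex structures. Hence $f^*$ is unchanged on $H^2(X;\Z)$, and an iterate of $f$ is an automorphism for one structure if and only if it is for the other.

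The objects $B^\circ$, $t_f$, $\mu_f$, $F_n$, $D_s$, $q$, $c_X$, $h$ and $\tau(f)$ are all unchanged by the deformation. Assertions (2) to (4) of Theorem A, and Theorems B and C, therefore pass from $(X,J_z)$ to $X$. Assertion (1) was proved for all $X$ in Section \ref{sec:form}. \qed

\end{document}
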